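\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On Catalan's equation over imaginary quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Catalan's equation $x^m-y^n=1$ with $m,n\ge 3$ has only finitely many non-trivial solutions in the integers of all imaginary quadratic fields taken together, and that the exponents are bounded by an effectively computable absolute constant. In particular, all but finitely many of these fields contain no non-trivial solution. The method applies to the totally imaginary quadratic extensions of any fixed totally real field, and also gives a Schinzel--Tijdeman theorem which is uniform in the extension. We use linear forms in logarithms of relative norms, a Runge-type argument with an osculating conic, and Diophantine approximation on Jacobians.
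\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background}
In 1844, Catalan \cite{Catalan} asked for a proof that the equation
\begin{equation}
\label{eqn:main}
x^m-y^n=1, \qquad m,n\ge 2,
\end{equation}
has no solution in positive integers other than $3^2-2^3=1$. Tijdeman \cite{Tijdeman} showed in 1976, by means of linear forms in logarithms, that there are only finitely many solutions, and Mih\u{a}ilescu \cite{Mihailescu} later proved the full conjecture.

The same question can be asked about algebraic integers. We call a solution $(x,y,m,n)$ of \eqref{eqn:main} \emph{non-trivial} if neither $x$ nor $y$ is zero or a root of unity. New non-trivial solutions appear already in imaginary quadratic fields:
\[
(\sqrt{-3})^4-2^3=1, \qquad (\sqrt{-2})^3-(1-\sqrt{-2})^2=1, \qquad (i-1)^5-(i-2)^2=1.
\]
Brindza, Gy\H{o}ry and Tijdeman \cite{BGT} proved that the integers of a \emph{fixed} number field contain only finitely many non-trivial solutions with $mn>4$. This was extended to $S$-integers and to finitely generated domains by Brindza \cite{Brindza1, Brindza2} and Koymans \cite{Koymans}. All of these results are effective, but their bounds grow with the discriminant of the field.

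Catalan's problem for quadratic fields was taken up by Balasubramanian and Pandey. In \cite{BP1} they proved an analogue of Cassels' divisibility relations in some special cases, and in \cite{BP2} they studied even exponents over $\Z[i]$, where they found the third example above. More recently, Li and Yuan \cite{LiYuan} reduced Catalan's equation in $2\times 2$ integer matrices to \eqref{eqn:main} over quadratic fields, and recorded the latter problem as unsolved. In that application the field is one of the unknowns, so the results for a fixed field do not bound the exponents or the number of solutions.

\subsection{The main result}
We settle the question of finiteness when the field runs over all imaginary quadratic fields. Some solutions with an exponent equal to $2$ have to be set aside, since
\[
\bigl(\sqrt{1-a^n}\bigr)^2-(-a)^n=1
\]
for every integer $a\ge 2$ and every odd $n$. In this family both powers are rational. Our main result says that solutions with an exponent equal to $2$ and rational powers are the only obstruction to finiteness.

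\begin{theorem}
\label{thm:main}
There are only finitely many non-trivial solutions $(x,y,m,n)$ of \eqref{eqn:main} in which $x$ and $y$ are integers of a common imaginary quadratic field and
\[
\min\{m,n\}\ge 3 \quad\text{or}\quad x^m\notin\Q.
\]
In these solutions, $m$ and $n$ are bounded by an effectively computable absolute constant.
\end{theorem}

The theorem has the following two consequences.

\begin{corollary}
\label{cor:fields}
For all but finitely many imaginary quadratic fields $K$, equation \eqref{eqn:main} has no non-trivial solution with $x,y\in\cO_K$ and $m,n\ge 3$.
\end{corollary}

\begin{corollary}
\label{cor:matrices}
Let $x,y$ be two Hurwitz quaternions of reduced norm greater than $1$, or two matrices in $M_2(\Z)$ with non-real eigenvalues and determinant greater than $1$. If $x^m-y^n=1$ with $m,n\ge 3$, then $m$, $n$ and the reduced norms or determinants of $x$ and $y$ are bounded by an absolute constant.
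\end{corollary}

We work over an arbitrary totally real number field $k$. By a \emph{CM extension} of $k$ we mean a totally imaginary quadratic extension of $k$ inside $\overline{\Q}$. We put
\[
\cE=\{(2,2),(2,4),(4,2),(3,3)\}.
\]

\begin{theorem}
\label{thm:CM}
Let $k$ be a totally real number field. Consider the non-trivial solutions of \eqref{eqn:main} in which $x$ and $y$ are integers of a common CM extension of $k$, and in which $\min\{m,n\}\ge 3$ or $x^m\notin k$.
\begin{enumerate}[(i)]
\item The exponents $m$ and $n$ are bounded by an effectively computable constant depending only on $k$.
\item Only finitely many of these solutions have $(m,n)\notin\cE$.
\end{enumerate}
\end{theorem}

Along the way we prove the corresponding statement for perfect power values of a polynomial.

\begin{theorem}
\label{thm:polynomial}
Let $k$ be a totally real number field and let $f\in\cO_k[T]$ be separable of degree $r\ge 2$. Consider the solutions $(x,y,n)$ of
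\begin{equation}
\label{eqn:poly}
f(x)=y^n, \qquad n\ge 2,
\end{equation}
in which $x$ and $y$ are integers of a common CM extension of $k$, $y$ is neither zero nor a root of unity, and either $\min\{r,n\}\ge 3$ or $f(x)\notin k$. Then $n$ is bounded effectively in terms of $k$ and $f$, and only finitely many of these solutions have $(r,n)\notin\cE$.
\end{theorem}

Our bounds for the exponents are effective, but those for $x$ and $y$ are not, because they rest on Roth's theorem. In particular, we do not determine the exceptional fields in Corollary \ref{cor:fields}.

\subsection{Comparison with earlier work}
Over $\Z$, the bound for $n$ in \eqref{eqn:poly} is due to Schinzel and Tijdeman \cite{ST}. For a fixed number field, see \cite[Chapter 10]{ShoreyTijdeman} and \cite{BEG}. These proofs, like that of \cite{BGT}, factorise the equation in a field containing the solution, and this brings in the class number and the units of that field. We instead take relative norms to a fixed field. The norm of an $n$-th power of an ideal is again an $n$-th power. Moreover, in a CM extension the two relative conjugates of $x$ have the same absolute value, so the linear forms remain small after taking norms.

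The two linear forms in Section \ref{Sec:large} are the relative norms of those introduced by Tijdeman \cite{Tijdeman}, and the idea of playing one against the other is his. Taking norms creates a new difficulty, since a complex number different from $1$ may have norm $1$. One of our forms vanishes precisely when
\[
|x-1|^p=|y+1|^q,
\]
where $p$ and $q$ are the exponents. In that case we obtain a point extremely close to the curve $U^p=V^q$ and near $(1,1)$, and we rule it out by using the conic which osculates the curve at $(1,1)$. This is an argument in the style of Runge's method. The use of mean value theorems to force points onto an auxiliary curve is familiar from the work of Bombieri and Pila \cite{BombieriPila}.

For fixed exponents, we are dealing with quadratic points on a single curve. Their finiteness follows in most cases from the theorem of Harris and Silverman \cite{HS}, and quadratic integral points were studied by Corvaja and Zannier \cite{CZ} and Levin \cite{Levin}. We give a short direct proof by Siegel's method, which also covers the hyperelliptic and bielliptic curves that occur here. The principal new point of this paper is therefore that the exponents are bounded independently of the field.

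\subsection{Structure of the paper}
Section \ref{Sec:fixed} treats fixed exponents. Section \ref{Sec:LFL} contains the estimate that we need from the theory of linear forms in logarithms. In Section \ref{Sec:onefixed} we bound one exponent in terms of the other. In Section \ref{Sec:large} we show that a solution with two large prime exponents forces a linear form to vanish, and in Section \ref{Sec:vanishing} we exclude this possibility. The results stated above are deduced in Section \ref{Sec:conclusions}.

\subsection{Notation}
Throughout, $k$ is a totally real field of degree $d$ and $K$ is a CM extension of $k$. We write $z\mapsto\bar z$ for the non-trivial automorphism of $K/k$, and put $\N(z)=z\bar z$ and $\Tr(z)=z+\bar z$. Every embedding $\sigma\colon K\to\CC$ carries this automorphism to complex conjugation, so that
\[
|\sigma\bar z|=|\sigma z| \quad\text{and}\quad \sigma\N(z)=|\sigma z|^2.
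\]
We denote by $h(z)$ the absolute logarithmic Weil height of $z$, and by $\|z\|$ the largest absolute value of a conjugate of $z$ over $\Q$. By the theorems of Northcott and Kronecker, there is an effectively computable $c_0=c_0(d)>0$ such that
\begin{equation}
\label{eqn:kronecker}
c_0\le h(z)\le\log\|z\|
\end{equation}
whenever $z\in\cO_K$ is neither zero nor a root of unity. Taking the norm to $\Q$ shows that
\begin{equation}
\label{eqn:liouville}
|\sigma z|\cdot\|z\|^{d-1}\ge 1
\end{equation}
for every non-zero $z\in\cO_k$ and every embedding $\sigma$ of $k$. No constant in this paper depends on $K$.

\section{Fixed exponents}
\label{Sec:fixed}
In this section we prove the following proposition, which is the only ineffective step of the paper.

\begin{proposition}
\label{prop:fixed}
Let $f\in\cO_k[T]$ be separable of degree $r\ge 2$, and fix $n\ge 2$ with $(r,n)\notin\cE$. There are only finitely many pairs $(x,y)$ of integers of a common CM extension of $k$ such that $f(x)=y^n$ and either $\min\{r,n\}\ge 3$ or $f(x)\notin k$.
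\end{proposition}

Our tool is the approximation theorem on abelian varieties \cite[\S 7.3]{Serre}, a consequence of Roth's theorem and the weak Mordell--Weil theorem.

\begin{theorem}
\label{thm:approximation}
Let $J$ be an abelian variety over a number field $L\subset\CC$. Let $h_J$ be the logarithmic height attached to a projective embedding of $J$, and let $\dist$ be a Riemannian distance on $J(\CC)$. For each $\varepsilon>0$, only finitely many $Z\in J(L)$ satisfy $\dist(Z,0)\le\exp(-\varepsilon h_J(Z))$.
\end{theorem}

Let $\cC$ be the smooth projective completion of the smooth affine curve $y^n=f(x)$, and put $\delta=\gcd(r,n)$. The curve $\cC$ has $\delta$ points at infinity, at each of which $x$ and $y$ have poles of order $n/\delta$ and $r/\delta$ respectively. Its genus is $((r-1)(n-1)+1-\delta)/2$.

\begin{lemma}
\label{lemma:degreetwo}
Suppose that $(r,n)\notin\cE$. Let $P,P'$ be affine points of $\cC$ such that $P+P'$ is linearly equivalent to a sum of two points at infinity. Then either $n=2$ and $x(P)=x(P')$, or $r=2$ and $y(P)=y(P')$.
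\end{lemma}

\begin{proof}
By hypothesis there is a function $\varphi$ of degree $2$ on $\cC$ whose divisor of zeros is $P+P'$ and whose poles are at infinity.

Suppose that $r,n\ge 3$. For $i,j\ge 1$, the differential $x^{i-1}y^{j-n}\,dx$ is regular on the affine curve and has order $(rn-in-jr)/\delta-1$ at infinity. It is therefore holomorphic if $i/r+j/n<1$. As $(r,n)\ne(3,3)$, this holds for $(i,j)=(1,1)$, $(2,1)$ and $(1,2)$. Hence $x$ and $y$ are quotients of holomorphic differentials, and the canonical map is birational onto its image. Thus $\cC$ is non-hyperelliptic of genus at least $3$, which contradicts the existence of $\varphi$.

Suppose next that $n=2$, so that $r=3$ or $r\ge 5$. If $r=3$, there is a single point at infinity and $\varphi$ is a linear combination of $1$ and $x$. If $r\ge 5$, the genus is at least $2$, so every function of degree $2$ is a M\"obius transform of $x$. In both cases $P+P'$ is a fibre of $x$. If $r=2$, the same argument applies with $y$ in place of $x$.
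\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fixed}]
Suppose that there are infinitely many such points $P=(x,y)$. Since $x$ is an algebraic integer of bounded degree, there is a sequence of them along which $X=\|x\|$ tends to infinity. For each point, choose an embedding $\sigma$ of its CM extension with $|\sigma x|=X$. After passing to a subsequence, these embeddings agree on $k$, and we use them to regard all the fields as subfields of $\CC$. Then $|x|=|\bar x|=X$. Along a further subsequence, $P$ and $\bar P=(\bar x,\bar y)$ converge in $\cC(\CC)$ to points at infinity $P_\infty$ and $P'_\infty$.

Let $L\supset k$ be a number field over which these two points are defined, and let $J$ be the Jacobian of $\cC$. The divisor $P+\bar P$ is defined over $k$, so
\[
Z_P=[P+\bar P-P_\infty-P'_\infty]\in J(L).
\]
The poles of $x$ have order at most $n$ and the Abel--Jacobi map is holomorphic, so that $\dist(Z_P,0)\ll X^{-1/n}$. Also, $Z_P$ is the image of $(P,\bar P)$ under a fixed morphism $\cC\times\cC\to J$, whence
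\[
h_J(Z_P)\ll 1+h(x)+h(\bar x)\ll\log X.
\]
By Theorem \ref{thm:approximation}, $Z_P$ takes only finitely many values. As it tends to $0$, it is eventually equal to $0$. Lemma \ref{lemma:degreetwo} then shows that $\min\{r,n\}=2$ and that $x$ or $y$ lies in $k$. In either case $f(x)=y^n\in k$, contrary to hypothesis.
\end{proof}

\section{Linear forms in logarithms}
\label{Sec:LFL}
In this section we show that an element of a fixed number field which generates almost a high power of an ideal cannot be very close to $1$. From now on, all constants are effectively computable. We need Baker's theorem in the following form, which is contained in the work of Matveev \cite{Matveev}; see \cite[Theorem 9.4]{BMS}.

\begin{theorem}
\label{thm:baker}
Let $\alpha_1,\dots,\alpha_t$ be non-zero elements of a subfield of $\CC$ of degree at most $D$ over $\Q$. Let $B\ge 3$, and let $b_1,\dots,b_t$ be integers of absolute value at most $B$ such that $\alpha_1^{b_1}\cdots\alpha_t^{b_t}\ne 1$. Then
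\[
-\log\bigl|\alpha_1^{b_1}\cdots\alpha_t^{b_t}-1\bigr|\le C(t,D)\,\log B\,\prod_{i=1}^t\max\{h(\alpha_i),1\},
\]
where $C(t,D)$ is effectively computable.
\end{theorem}

The next lemma is a standard type of consequence. We include the proof in order to keep track of the dependence on the exceptional primes.

\begin{lemma}
\label{lemma:almostpower}
Let $L$ be a number field and let $t\ge 1$. There is a constant $C=C(L,t)$ with the following property. Let $\ell\ge 2$ and $M\ge 1$ be integers, where $M$ has at most $t$ distinct prime factors. Let $z\in L\setminus\{0,1\}$ satisfy $\ell\mid\ord_\fp(z)$ for every prime $\fp\nmid M$ of $L$. Then, for every embedding $\sigma\colon L\to\CC$,
\[
-\log|\sigma z-1|\le C\,(\log 3\ell M)^C\left(1+\frac{h(z)}{\ell}\right).
\]
\end{lemma}

\begin{proof}
Implied constants depend on $L$ and $t$. Let $g$ be the class number of $L$ and let $\varepsilon_1,\dots,\varepsilon_\rho$ be fundamental units. For each $\fp\mid M$, choose a generator $\pi_\fp$ of $\fp^g$. After multiplication by a unit, all conjugates of $\pi_\fp$ have the same absolute value up to a bounded factor, and then $h(\pi_\fp)\ll\log 3M$.

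We have $z\cO_L=\mathfrak a^\ell\prod_{\fp\mid M}\fp^{b_\fp}$ for a fractional ideal $\mathfrak a$ and integers $0\le b_\fp<\ell$. Since $\mathfrak a^g$ is principal, we may write
\[
z^g=\zeta\,\gamma^\ell\prod_{i=1}^{\rho}\varepsilon_i^{a_i}\prod_{\fp\mid M}\pi_\fp^{b_\fp},
\]
where $\zeta\in L$ is a root of unity, $\gamma\in L^*$ and $0\le a_i<\ell$. Taking heights gives
\[
h(\gamma)\ll \frac{h(z)}{\ell}+\log 3M.
\]
If $z^g=1$ or $|\sigma z-1|\ge 1$, then $|\sigma z-1|\gg 1$ and there is nothing to prove. Otherwise $0<|\sigma z^g-1|\le 2^g|\sigma z-1|$. We conclude by applying Theorem \ref{thm:baker} to the expression for $z^g$, which has a bounded number of factors and exponents at most $\ell$.
\end{proof}

\section{The case where one exponent is fixed}
\label{Sec:onefixed}
In this section we prove the uniform version of the Schinzel--Tijdeman theorem. Applied to $T^m-1$ and $T^n+1$, it bounds either exponent in \eqref{eqn:main} in terms of the other.

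\begin{proposition}
\label{prop:onefixed}
Let $f\in\cO_k[T]$ be separable of degree $r\ge 2$. Suppose that $f(x)=y^n$ with $x,y\in\cO_K$ and $n\ge 2$, where $y$ is neither zero nor a root of unity. If $r\ge 3$ or $f(x)\notin k$, then $n$ is bounded by an effectively computable constant depending only on $k$ and $f$.
\end{proposition}

\begin{proof}
Implied constants depend on $k$ and $f$. Put $X=\max\{\|x\|,2\}$. By \eqref{eqn:kronecker},
\begin{equation}
\label{eqn:nlogX}
n\ll n\,h(y)=h(f(x))\ll\log X,
\end{equation}
so we may assume that $X$ is large.

Let $L$ be the splitting field of $f$ over $k$, and fix a positive integer $M$ divisible by the leading coefficient and by the discriminant of $f$. Put
\[
F(T)=(T-x)(T-\bar x)\in\cO_k[T].
\]
If $\alpha$ is a root of $f$, then $F(\alpha)$ lies in $L$, and it is non-zero because $y\neq 0$. We claim that
\begin{equation}
\label{eqn:Falpha}
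n\mid\ord_\fp F(\alpha)\quad\text{for every prime $\fp\nmid M$ of $L$}.
\end{equation}
Let $\fP\nmid M$ be a prime of $KL$. The roots of $f$ are integral at $\fP$ and distinct modulo $\fP$, so at most one of the factors $x-\alpha$ of $f(x)$ has positive valuation at $\fP$. Hence $n\mid\ord_\fP(x-\alpha)$ for every root $\alpha$. The same holds for $\bar x$, since $f(\bar x)=\bar y^n$. This proves \eqref{eqn:Falpha} if $KL=L$. Otherwise $KL/L$ is quadratic and its non-trivial automorphism sends $x$ to $\bar x$. Then $F(\alpha)$ is the norm of $x-\alpha$ from $KL$ to $L$, and \eqref{eqn:Falpha} follows again.

There are distinct roots $\alpha,\beta$ of $f$ with $\alpha+\beta\ne\Tr(x)$. This is clear if $r\ge 3$. If $r=2$, the equality $\alpha+\beta=x+\bar x$ would give $f(\bar x)=f(x)$, and so $f(x)\in k$. For such a pair of roots, the element $z=F(\alpha)/F(\beta)$ of $L$ satisfies
\[
z-1=\frac{(\alpha-\beta)(\alpha+\beta-x-\bar x)}{(\beta-x)(\beta-\bar x)}\ne 0.
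\]
Choose an embedding $\sigma$ of $KL$ with $|\sigma x|=X$. Then $|\sigma\bar x|=X$ as well, and so $|\sigma z-1|\ll 1/X$. Since $h(z)\ll\log X$, Lemma \ref{lemma:almostpower} with $\ell=n$ gives
\[
\log X\ll(\log 3n)^C\left(1+\frac{\log X}{n}\right)
\]
for some $C=C(k,f)$. By \eqref{eqn:nlogX}, the last factor is $O((\log X)/n)$. Therefore $n\ll(\log 3n)^C$, and $n$ is bounded.
\end{proof}

\section{The case where both exponents are large primes}
\label{Sec:large}
This section and the next are devoted to the following proposition. In both of them, $C_1,C_2,\dots$ and all implied constants depend only on $k$.

\begin{proposition}
\label{prop:large}
There is an effectively computable constant $q_0=q_0(k)$ such that, if $p$ and $q$ are odd primes and
\begin{equation}
\label{eqn:primes}
x^p-y^q=1
\end{equation}
has a non-trivial solution in the integers of a CM extension of $k$, then $\min\{p,q\}\le q_0$.
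\end{proposition}

\subsection{Equal exponents}
We begin with an easy case, which will be used again in the proof of Lemma \ref{lemma:eta1nonzero}.

\begin{lemma}
\label{lemma:equal}
If $x^n-y^n=1$ is a non-trivial solution with $x,y\in\cO_K$, then $n\ll 1$.
\end{lemma}

\begin{proof}
Put $X=\|x\|$ and choose $\sigma$ with $|\sigma x|=X$. Then $|\sigma(y/x)^n-1|=X^{-n}$. We have $h(y)\le h(x)+\log 2$, so \eqref{eqn:kronecker} gives $\max\{h(y/x),1\}\ll\log X$. By Theorem \ref{thm:baker}, $n\log X\ll\log X\,\log 3n$.
\end{proof}

\subsection{The size of a solution}
Until the end of Section \ref{Sec:vanishing}, we suppose that \eqref{eqn:primes} has a non-trivial solution $x,y\in\cO_K$ with $\min\{p,q\}>q_0$, where $q_0$ is sufficiently large in terms of $k$, and we look for a contradiction. The implied constants do not depend on $q_0$. By Lemma \ref{lemma:equal}, $p\ne q$. The substitution $(x,y,p,q)\mapsto(-y,-x,q,p)$ preserves \eqref{eqn:primes}, so we may assume that
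\[
p>q>q_0.
\]
We identify $K$ with a subfield of $\CC$ in such a way that $|x|=\|x\|$, and we put
\[
X=|x|,\qquad Y=|y|.
\]
By \eqref{eqn:kronecker}, $\log X\ge c_0$, so we may assume that $X^p\ge 4$. Equation \eqref{eqn:primes} gives $X^p/2\le Y^q\le\|y\|^q\le 2X^p$. It follows that
\begin{equation}
\label{eqn:sizes}
X\le 2Y,\qquad \|y\|\le 2Y,\qquad p\log X\asymp q\log Y.
\end{equation}
In particular $\log Y\gg\log X\gg 1$, and therefore
\begin{equation}
\label{eqn:heights}
h(x),\ h(x-1)\ll\log X,\qquad h(y),\ h(y+1)\ll\log Y.
\end{equation}

\begin{lemma}
\label{lemma:lower}
We have $\log Y\gg p/\log p$ and $\log X\gg q/\log p$.
\end{lemma}

\begin{proof}
Since $|y^qx^{-p}-1|=X^{-p}$, Theorem \ref{thm:baker} and \eqref{eqn:heights} give
\[
p\log X\ll\log X\,\log Y\,\log p.
\]
This is the first inequality, and the second follows from \eqref{eqn:sizes}.
\end{proof}

By enlarging $q_0$, we may thus assume that $X\ge 2$ and that $Y$ exceeds any given power of $p$ whose exponent depends only on $k$.

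\subsection{Two linear forms}
Define totally positive elements of $k$ by
\[
\eta_1=\frac{\N(y+1)^q}{\N(x)^p},\qquad \eta_2=\frac{\N(y+1)^q}{\N(x-1)^p}.
\]
By \eqref{eqn:sizes} and \eqref{eqn:heights},
\begin{equation}
\label{eqn:heighteta}
h(\eta_1),\ h(\eta_2)\ll p\log X.
\end{equation}

\begin{lemma}
\label{lemma:valuations}
For every prime $\fp\nmid pq$ of $k$, we have $p\mid\ord_\fp(\eta_1)$ and $pq\mid\ord_\fp(\eta_2)$.
\end{lemma}

\begin{proof}
In $\cO_K$ we have
\[
(x-1)\cdot\frac{x^p-1}{x-1}=y^q,\qquad \frac{x^p-1}{x-1}\equiv p\pmod{x-1}.
\]
So $q\mid\ord_\fP(x-1)$ for each prime $\fP\nmid p$ of $K$. In the same way, the equation $y^q+1=x^p$ shows that $p\mid\ord_\fP(y+1)$ for $\fP\nmid q$. On taking norms, we find that $q\mid\ord_\fp\N(x-1)$ and $p\mid\ord_\fp\N(y+1)$, and the lemma follows.
\end{proof}

To see that $\eta_1$ and $\eta_2$ are close to $1$, we introduce the totally positive elements
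\[
u=\frac{\N(x)}{\N(x-1)},\qquad v=\frac{\N(y)}{\N(y+1)},\qquad w=\frac{\N(x)^p}{\N(y)^q}=\N(1+y^{-q})
\]
of $k$. They satisfy
\begin{equation}
\label{eqn:uvw}
\eta_1=v^{-q}w^{-1},\qquad \eta_2=u^p\eta_1.
\end{equation}
For a complex number $z$ with $|z|\le 1/2$, we have $\bigl|\log|1+z|\bigr|\le 2|z|$. Hence every embedding $\sigma$ of $K$ with $|\sigma y|\ge 2$ satisfies
\begin{equation}
\label{eqn:logvw}
|\log\sigma v|\le 4|\sigma y|^{-1},\qquad |\log\sigma w|\le 4|\sigma y|^{-q}.
\end{equation}
Similarly $|\log u|\le 4/X$. At our chosen embedding we therefore have
\begin{equation}
\label{eqn:logeta}
|\log\eta_1|\ll q/Y,\qquad |\log\eta_2|\ll p/X.
\end{equation}

\begin{lemma}
\label{lemma:eta1nonzero}
We have $\eta_1\ne 1$.
\end{lemma}

\begin{proof}
Suppose that $\eta_1=1$. Then $v^{-q}=w$, so \eqref{eqn:logvw} gives $|v^{-1}-1|\ll Y^{-q}$. The element
\[
\Tr(y)+1=\N(y+1)-\N(y)=(v^{-1}-1)\N(y)
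\]
of $\cO_k$ thus has absolute value $O(Y^{2-q})$, and its conjugates have absolute value at most $5Y$ by \eqref{eqn:sizes}. If it were non-zero, \eqref{eqn:liouville} would give $1\ll Y^{d+1-q}$, which is false for large $q_0$. Hence $v=1$, and so $w=1$. The latter equality says that $\N(y^q+1)=\N(y^q)$, that is, $\Tr(y^q)=-1$. As $q$ is odd, we obtain
\[
(-y)^q-\bar y^{\,q}=1,
\]
which contradicts Lemma \ref{lemma:equal}.
\end{proof}

The first linear form now shows that the two exponents have nearly the same size.

\begin{lemma}
\label{lemma:comparable}
We have $q\gg p/(\log p)^{C_1}$ and $\log X\gg p/(\log p)^{C_1+1}$.
\end{lemma}

\begin{proof}
By \eqref{eqn:logeta} and Lemma \ref{lemma:lower}, $|\eta_1-1|\le Y^{-1/2}$. Lemmas \ref{lemma:valuations} and \ref{lemma:eta1nonzero} allow us to apply Lemma \ref{lemma:almostpower} to $\eta_1$ with $L=k$, $\ell=p$ and $M=pq$. In view of \eqref{eqn:heighteta}, we get
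\[
\log Y\ll(\log p)^{C_1}(1+\log X)\ll(\log p)^{C_1}\log X.
\]
By \eqref{eqn:sizes}, this gives $p/q\ll(\log p)^{C_1}$. The second assertion follows from Lemma \ref{lemma:lower}.
\end{proof}

\begin{lemma}
\label{lemma:eta2}
We have $\eta_2=1$.
\end{lemma}

\begin{proof}
By \eqref{eqn:logeta} and Lemma \ref{lemma:comparable}, $|\eta_2-1|\le X^{-1/2}$. If $\eta_2\ne 1$, then Lemma \ref{lemma:almostpower} with $L=k$ and $\ell=M=pq$ gives
\[
\log X\ll(\log p)^{C_2}\left(1+\frac{\log X}{q}\right).
\]
Dividing by $\log X$ and using both parts of Lemma \ref{lemma:comparable}, we obtain
\[
1\ll(\log p)^{C_2}\left(\frac{1}{\log X}+\frac1q\right)\ll\frac{(\log p)^{C_1+C_2+1}}{p}.
\]
This is false for large $q_0$.
\end{proof}

\section{The case where the second linear form vanishes}
\label{Sec:vanishing}
In this section we keep the assumptions of Section \ref{Sec:large} and show that $\eta_2=1$ is also impossible. By \eqref{eqn:uvw}, Lemma \ref{lemma:eta2} can be written as
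\begin{equation}
\label{eqn:nearcurve}
u^p=v^qw,
\end{equation}
so the point $(u,v)$ is very close to the curve $U^p=V^q$. It lies within $O(Y^{-1})$ of $(1,1)$, and we shall see that its coordinates have a common denominator of size about $Y^2$. A quadratic polynomial which vanishes to order five along the curve at $(1,1)$ must then vanish at $(u,v)$.

\subsection{The osculating conic}
We first construct this polynomial.

\begin{lemma}
\label{lemma:conic}
There are an integer $R$ with $1\le R\le(2p)^{15}$ and a polynomial $Q\in\Z[U,V]$ of total degree $2$, with coefficients of absolute value at most $R$, with the following property. For each real number $s$ there is $\xi\in[0,2p]$ such that
\[
Q(e^{qs},e^{ps})=\frac{R}{120}\,s^5e^{\xi s}.
\]
\end{lemma}

\begin{proof}
The six numbers $iq+jp$ with $i,j\ge 0$ and $i+j\le 2$ are distinct, because $p>q$ and $p\ne 2q$. Let $\Lambda\subset[0,2p]$ be the set that they form, and put
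\[
R=\prod_{\substack{\lambda,\mu\in\Lambda\\ \lambda<\mu}}(\mu-\lambda),\qquad
c_\lambda=\frac{R}{\prod_{\mu\in\Lambda\setminus\{\lambda\}}(\lambda-\mu)},\qquad
Q=\sum_{i+j\le 2}c_{iq+jp}\,U^iV^j.
\]
Each $c_\lambda$ is a non-zero integer of absolute value at most $R$, and $R$ is a product of $15$ integers in $[1,2p]$. The quantity
\[
R^{-1}Q(e^{qs},e^{ps})=\sum_{\lambda\in\Lambda}\frac{e^{\lambda s}}{\prod_{\mu\ne\lambda}(\lambda-\mu)}
\]
is the fifth divided difference of the function $\lambda\mapsto e^{\lambda s}$ at the points of $\Lambda$. By the mean value theorem for divided differences, it equals $s^5e^{\xi s}/5!$ for some $\xi\in[0,2p]$.
\end{proof}

Next we evaluate $Q(u,v)$ at the embeddings where $y$ is not small.

\begin{lemma}
\label{lemma:expansion}
Let $\sigma$ be an embedding of $K$ with $|\sigma y|\ge 2$, and put $s=(\log\sigma u)/q$. Then $|ps|\le 5/|\sigma y|$, and there is a real number $\theta$ with $e^{-5}\le\theta\le e^5$ such that
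\[
\sigma Q(u,v)=\frac{R}{120}\,\theta s^5+O\bigl(R\,|\sigma y|^{-q}\bigr).
\]
\end{lemma}

\begin{proof}
Applying $\sigma$ to \eqref{eqn:nearcurve} and taking logarithms gives
\[
ps=\log\sigma v+\frac{\log\sigma w}{q}.
\]
By \eqref{eqn:logvw}, it follows that $|ps|\le 5/|\sigma y|\le 5/2$ and that $\sigma v=e^{ps}+O(|\sigma y|^{-q})$. The numbers $\sigma u=e^{qs}$, $\sigma v$ and $e^{ps}$ are all bounded, so
\[
\sigma Q(u,v)=Q(e^{qs},e^{ps})+O\bigl(R\,|\sigma y|^{-q}\bigr).
\]
We now apply Lemma \ref{lemma:conic}, noting that $|\xi s|\le 2|ps|\le 5$.
\end{proof}

\begin{lemma}
\label{lemma:onconic}
We have $Q(u,v)=0$.
\end{lemma}

\begin{proof}
Put $W=\N(y+1)$, a non-zero element of $\cO_k$. Then $Wv=\N(y)\in\cO_k$. Since $\eta_2=1$, we have $\N(x-1)^p=W^q$, and so
\begin{equation}
\label{eqn:Wu}
(Wu)^p=\N(x)^p\,W^{p-q}.
\end{equation}
As $p>q$, this shows that $Wu\in\cO_k$. Since $Q$ has degree $2$, we conclude that
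\[
\Delta=W^2Q(u,v)\in\cO_k.
\]

We estimate each conjugate of $\Delta$. Let $\sigma$ be an embedding of $K$. If $|\sigma y|\ge 2$, then $\sigma W\ll|\sigma y|^2$, while Lemma \ref{lemma:expansion} gives $|\sigma Q(u,v)|\ll R|\sigma y|^{-5}$ because $q\ge 5$. Thus
\[
|\sigma\Delta|\ll R/|\sigma y|.
\]
If $|\sigma y|<2$, then $0<\sigma W<9$ and $0<\sigma(Wv)<4$. Moreover $|\sigma x|^p\le 2^q+1\le 2^p$, so \eqref{eqn:Wu} gives
\[
0<\sigma(Wu)=|\sigma x|^2(\sigma W)^{1-q/p}\le 36.
\]
In this case $|\sigma\Delta|\ll R$.

We use the first estimate at our chosen embedding, and the bound $O(R)$ at the other $d-1$ embeddings of $k$. The norm of $\Delta$ from $k$ to $\Q$ is therefore
\[
O(R^d/Y)=O\bigl((2p)^{15d}/Y\bigr).
\]
By Lemma \ref{lemma:lower}, this rational integer has absolute value less than $1$ when $q_0$ is large. Hence $\Delta=0$.
\end{proof}

\subsection{Finishing the proof of Proposition \ref{prop:large}}
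It remains to use the fact that the conic and the curve have contact of order exactly five.

\begin{proof}[Proof of Proposition \ref{prop:large}]
Put $s=(\log u)/q$. Lemmas \ref{lemma:expansion} and \ref{lemma:onconic}, at our chosen embedding, give $|s|^5\ll Y^{-q}$. Since $qs$ is bounded and $q\le Y$, we get
\[
|u-1|\ll q|s|\ll Y^{1-q/5}.
\]
By \eqref{eqn:sizes}, the element
\[
\Tr(x)-1=\N(x)-\N(x-1)=(u-1)\N(x-1)
\]
of $\cO_k$ has absolute value $O(Y^{3-q/5})$, and its conjugates have absolute value at most $5Y$. If it were non-zero, \eqref{eqn:liouville} would give $1\ll Y^{d+2-q/5}$, which is false for large $q_0$. Hence $u=1$. By \eqref{eqn:uvw} and Lemma \ref{lemma:eta2}, we then have $\eta_1=\eta_2=1$, contradicting Lemma \ref{lemma:eta1nonzero}.

We have imposed finitely many lower bounds on $q_0$, each of them effectively computable in terms of $k$. This completes the proof.
\end{proof}

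\section{Conclusions}
\label{Sec:conclusions}
We can now prove the results stated in the introduction. Theorem \ref{thm:polynomial} follows at once: Proposition \ref{prop:onefixed} bounds $n$, and Proposition \ref{prop:fixed} applies to each remaining value with $(r,n)\notin\cE$.

\begin{proof}[Proof of Theorem \ref{thm:CM}]
If $m=2$, then $x^2-1\notin k$, and Proposition \ref{prop:onefixed} with $f=T^2-1$ bounds $n$. If $n=2$, we bound $m$ in the same way with $f=T^2+1$.

Suppose that $m,n\ge 3$. Choose divisors $r\mid m$ and $r'\mid n$, each of which is $4$ or an odd prime. Then $(x^{m/r},y^{n/r'},r,r')$ is a non-trivial solution of \eqref{eqn:main}, so Proposition \ref{prop:large} gives $\min\{r,r'\}\le\max\{4,q_0\}$. If $r\le\max\{4,q_0\}$, we apply Proposition \ref{prop:onefixed} first with $f=T^r-1$, which bounds $n$, and then with $f=T^n+1$, which bounds $m$. Otherwise we apply it first with $f=T^{r'}+1$ and then with $f=T^m-1$. This proves (i).

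Part (ii) follows by applying Proposition \ref{prop:fixed}, with $f=T^m-1$, to each of the finitely many pairs $(m,n)\notin\cE$ allowed by (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:CM} with $k=\Q$, it suffices to show that there are no non-trivial solutions with $(m,n)\in\cE$. Recall that the units of an imaginary quadratic field are roots of unity, and that its other non-zero integers have absolute value greater than $1$.

If $m$ and $n$ are even, then $x^{m/2}-y^{n/2}$ and $x^{m/2}+y^{n/2}$ are units. Adding them shows that $|x|\le 1$, so the solution is trivial. If $m=n=3$, then $x-y$ and $x^2+xy+y^2$ are units. Hence
\[
|3xy|=|(x^2+xy+y^2)-(x-y)^2|\le 2,
\]
and so $xy=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fields}]
By Mih\u{a}ilescu's theorem \cite{Mihailescu}, $8$ and $9$ are the only consecutive perfect powers greater than $1$. So no non-trivial solution with $m,n\ge 3$ has $x,y\in\Z$. Each of the finitely many such solutions allowed by Theorem \ref{thm:main} therefore lies in exactly one imaginary quadratic field.
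\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:matrices}]
Write $\nu$ for the reduced norm or the determinant. If $x^m$ is not a scalar, then $\Q[x^m]=\Q[x]$ is an imaginary quadratic field, and it is its own centraliser in the ambient algebra over $\Q$. As $y$ commutes with $y^n=x^m-1$, both $x$ and $y$ are integers of this field. Their norms are $\nu(x),\nu(y)>1$, and Theorem \ref{thm:main} applies.

If $x^m=a\in\Z$, then $a^2=\nu(x)^m$ and $(a-1)^2=\nu(y)^n$. Since $m,n\ge 3$, the numbers $|a|$ and $|a-1|$ are consecutive perfect powers greater than $1$. They are therefore $8$ and $9$ in some order, and so $\nu(x)^m,\nu(y)^n\le 81$.
\end{proof}

\begin{remark}
The pair $(3,3)$ has to be excluded in Theorem \ref{thm:CM}(ii). Let $k=\Q(\sqrt5)$, $\phi=(1+\sqrt5)/2$ and $\varepsilon=-\phi^{8j+4}$ with $j\ge 0$. Then $\varepsilon$ is a totally negative unit congruent to $1$ modulo $3$. The polynomial
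\[
T^2-\varepsilon T+\frac{\varepsilon^3-1}{3\varepsilon}\in\cO_k[T]
\]
has the totally negative discriminant $(4-\varepsilon^3)/(3\varepsilon)$. A root $x$ of it is thus an integer of a CM extension of $k$, and it satisfies $x^3-(-\bar x)^3=1$.
\end{remark}

Two questions remain open. The first is to list the solutions in Theorem \ref{thm:main}. By our bound on the exponents, this reduces to an effective form of Proposition \ref{prop:fixed} for finitely many curves. The second is to treat real quadratic fields. There $x$ can be large while its conjugate stays bounded, in which case $\N(x-1)/\N(x)$ need not be close to $1$, and the linear forms used here are no longer small.

\end{document}
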